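# ON A ROLLE INEQUALITY AND THE LEVEL SETS OF SOBOLEV MAPPINGS ON $\mathbb R^n$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $F\in W^{n+1,1}(\mathbb R^n,\mathbb R^n)$. We prove that for every $\xi$ the least singular values of $\nabla F$ at the solutions of $F(x)=\xi$ are summable, with sum at most $C\|\nabla^{n+1}F\|_{L^1}$. For $n=1$ this is Rolle's theorem. A similar inequality holds on every level set of a mapping into $\mathbb R^d$, $d<n$. We deduce a higher order Kato inequality. We also bound the mean curvature integrals and the mean Betti numbers of the level sets of mappings $\mathbb R^n\to\mathbb R^m$, using only the $n-m+1$ derivatives required by the Morse–Sard theorem.

## Introduction

In one variable, level sets are governed by two classical facts.

**Theorem (Banach, Rolle).** *If $f\in C^2_c(\mathbb R)$, then*
$$\int_{\mathbb R}\#f^{-1}(\xi)\,d\xi=\int_{\mathbb R}|f'|,\qquad\qquad \sum_{f(x)=\xi}|f'(x)|\le\frac12\int_{\mathbb R}|f''|\quad\text{for every }\xi .$$

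The first formula shows that almost every level set is finite. In several variables this qualitative statement becomes the Morse–Sard theorem: almost every level set of a $C^{n-m+1}$ mapping $\mathbb R^n\to\mathbb R^m$ is a manifold. Bourgain, Korobkov and Kristensen [BKK] proved that for $m=1$ it suffices to have $v\in W^{n,1}$. Korobkov and Kristensen [KK] treated $m\ge2$ in Sobolev–Lorentz spaces. These theorems do not bound the complexity of the level sets, and they give no information about a prescribed level.

Bounds for the mean number of components go back to Kronrod, Vitushkin and Ivanov (see [I]). Yomdin [Y2] estimated mean Betti numbers by uniform norms of higher derivatives, and Polterovich and Sodin [PS] obtained integral estimates on surfaces. For $W^{k,p}$ with $kp>n$, Buhovsky, Payette, Polterovich, Polterovich, Shelukhin and Stojisavljević [B+] showed that there are $O(\delta^{-n/k})$ topological features of size greater than $\delta$. Their results include a coarse Bézout theorem, in which all zeros in one component of $\{|F|<\delta\}$ count as one. Lerario and Stecconi [LS1] bounded the topology of a fixed regular level set in terms of the distance to the discriminant.

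Rolle's inequality is stronger in kind: it holds at every level and counts each nondegenerate solution with its own weight. Its proof uses the order of the real line, and for systems degree theory controls only signed sums. Our main result (Theorem 4.1) is that it nevertheless holds in every dimension. If $\sigma_d$ denotes the $d$-th singular value, then
$$\sum_{F(x)=\xi}\sigma_n(\nabla F(x))\le C\int_{\mathbb R^n}|\nabla^{n+1}F|\qquad\text{for every }\xi\in\mathbb R^n,\tag{1}$$
where $F\in W^{n+1,1}(\mathbb R^n,\mathbb R^n)$ and $C=C(n)$. To our knowledge this is new for each $n\ge2$, even for $C^\infty$ mappings. It is a Bézout theorem in which a Sobolev norm replaces the degree. The weight in (1) is optimal (Remark 6.2).

For $F\colon\mathbb R^n\to\mathbb R^d$ we obtain (Theorem 4.5)
$$\int_{F^{-1}(\xi)}\sigma_d(\nabla F)\,d\mathcal H^{n-d}\le C\int_{\mathbb R^n}|\nabla^{d+1}F|\qquad\text{for every }\xi\in\mathbb R^d.\tag{2}$$
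The case $d=1$ is a well-known consequence of Green's formula. Averaging (2) gives a higher order Kato inequality (Theorem 5.1). This in turn bounds curvature integrals of level sets (Theorem 5.2) and yields, in every codimension,
$$\int_{\mathbb R^m}b\bigl(v^{-1}(\xi)\bigr)\,d\xi\le C\|\nabla^kv\|^m_{L^{n/k}},\qquad k=n-m+1,\tag{3}$$
where $b$ is the sum of the Betti numbers (Theorem 5.3). Section 6 treats derivatives that are measures.

The proof follows Yomdin's principle [Y1] that bounds for polynomials pass to smooth mappings by local approximation. Applied directly, this gives $O(1/\delta)$ solutions with $\sigma_n>\delta$, which misses (1) by a logarithm. The loss is removed in two steps. Theorem 3.1 approximates $F$ near its zeros by several polynomials on each cube, with summable errors. Lemma 4.4, the key step, sums the weights of the zeros that follow one chain of these polynomials.

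We use the quasi-convex decomposition of Kurdyka and Parusiński [KP]. Lemma 2.2 is an elementary form of cone splitting [CN], and Lemma 3.2 adapts the kinematic estimate for non-monotonicity in [CKN]. The choice of leaders in Section 4 is the elder rule of persistent homology.

## 1. Preliminaries

Unless stated otherwise, $C$ denotes constants depending only on the dimensions. We write $|E|$ for Lebesgue measure, and $\sigma_1(A)\ge\sigma_2(A)\ge\dots$ for the singular values of a matrix $A$. For an $n\times n$ matrix put $\sigma(A)=\sigma_n(A)=\min_{|h|=1}|Ah|$. This is a 1-Lipschitz function of $A$.

Let $\mathcal P$ be the space of polynomial mappings $\mathbb R^n\to\mathbb R^n$ of degree at most $n$. For a closed ball $B$ of radius $r$ put $\|P\|_B=r^{-1}\max_B|P|$. Then
$$\max_B|\nabla^iP|\le Cr^{1-i}\|P\|_B,$$
and the norms attached to intersecting balls of comparable radii are equivalent. We use both facts without comment.

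Fix an integer $K\ge2\sqrt n$ so large that every half-space meeting $B(0,(1+\sqrt n)/K)$ contains at least $2/5$ of the volume of $B(0,1)$. A *cube of generation* $j$ is a set $Q=K^j(k+[0,1)^n)$ with $k\in\mathbb Z^n$. Its side is $\ell(Q)=K^j$ and its parent is $\hat Q$. Two cubes of the same generation are *neighbours* if their closures meet.

Let $B_Q$ be the closed ball concentric with $Q$ of radius $r_Q=K\ell(Q)$, and write $\|P\|_Q=\|P\|_{B_Q}$. Note that $B_Q\subset B_{\hat Q}$, and that a half-space meeting $B_Q$ contains at least $2/5$ of $B_{\hat Q}$. We also use the shells
$$S_i=\{h: K^{i-1}<|h|_\infty\le K^i\}.$$

**Lemma 1.1** (see [GT, Lemma 7.16]). *Let $\Omega$ be a convex subset of a ball of radius $r$, and let $S\subset\Omega$ with $|S|\ge\theta r^n$. If $f$ is a Lipschitz mapping of $\Omega$ into a normed space of finite dimension and $f_S$ is its mean over $S$, then*
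$$\frac1{|\Omega|}\int_\Omega\|f-f_S\|\le C(n,\theta)\,r^{1-n}\int_\Omega\|\nabla f\|.$$

**Lemma 1.2.** *A matrix $A$ with $\sigma_d(A)>0$ has a $d\times d$ submatrix $A'$ with $\sigma_i(A')\ge C^{-1}\sigma_i(A)$ for all $i\le d$.*

*Proof.* By the Cauchy–Binet formula, some $A'$ satisfies $|\det A'|\ge C^{-1}\sigma_1(A)\cdots\sigma_d(A)$. Moreover $\sigma_i(A')\le\sigma_i(A)$ for each $i$. ∎

We use three standard facts from semialgebraic geometry [D].

- Sets in a semialgebraic family have boundedly many components, and functions of one variable in such a family are $C^1$ outside boundedly many points.
- Choices can be made semialgebraically.
- A semialgebraic function of $\kappa>0$ is bounded by a power of $1/\kappa$ as $\kappa\to0$.

**Theorem 1.3** ([KP]). *For every semialgebraic family of sets $X_t\subset\mathbb R^q$ there are $N$ and $L$ with the following property. Each $X_t$ is a union of at most $N$ sets, in each of which any two points $a,a'$ are joined by a piecewise $C^1$ arc of length at most $L|a-a'|$.*

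The next theorem is needed only for the Sobolev form of (3). Here $W^k_{p,1}$ consists of the $v\in W^{k,p}$ whose $k$-th derivatives lie in the Lorentz space $L^{p,1}$. Thus $W^n_{1,1}=W^{n,1}$.

**Theorem 1.4** ([BKK] for $m=1$, [KK] for $m\ge2$). *Let $k=n-m+1$, $p=n/k$ and $v\in W^k_{p,1}(\mathbb R^n,\mathbb R^m)$. Then $v$ is a limit of $C_c^\infty$ mappings, both uniformly and in $W^{k,p}$. For almost every $\xi$ the set $v^{-1}(\xi)$ is a compact $C^1$ submanifold of dimension $n-m$ without boundary, and at each of its points $v$ is differentiable with rank $m$.*

## 2. On approximate zeros of polynomial mappings

This section contains two stable forms of Bézout's theorem.

**Theorem 2.1.** *There are $N$ and $\kappa>0$, depending only on $n$, such that every $P\in\mathcal P$ has the following properties.*

*(i) Let $\lambda>0$. Suppose that $\sigma(\nabla P)\ge\lambda$ on a set $X$, and that $|P(x)-P(x')|<\kappa\lambda|x-x'|$ for all distinct $x,x'\in X$. Then $\#X\le N$.*

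*(ii) The set $\{h:|P(h)|<\kappa\,\sigma(\nabla P(h))\,|h|\}$ meets at most $N$ of the shells $S_i$.*

*Proof.* Both assertions survive a decrease of $\kappa$, so we may prove them separately.

(i) Apply Theorem 1.3 to the family $\{(tx,P(x)):\sigma(\nabla P(x))\ge\lambda\}$ with parameters $P$, $\lambda$ and $t>0$. An arc in this set that joins the points over $x$ and $x'$ has length at least $\lambda|x-x'|$. So within each of the $N$ pieces
$$\lambda|x-x'|\le L\bigl(t|x-x'|+|P(x)-P(x')|\bigr).$$
Take $t=\lambda/(2L)$ and $\kappa=1/(2L)$. Then each piece contains at most one point lying over $X$.

(ii) Let $R(P,\kappa)$ be the set of values of $|h|$ on the set in question. It is a union of boundedly many intervals. Hence it suffices to find $\kappa$ such that no $R(P,\kappa)$ contains an interval $[a,2a]$.

Suppose there is no such $\kappa$. After a dilation we may take $a=1$. Choose $P_\kappa$ and $h_\kappa(s)$, semialgebraically in $\kappa>0$ and $s\in[1,2]$, so that
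$$|h_\kappa(s)|=s,\qquad |P_\kappa(h_\kappa(s))|<\kappa\,\sigma\bigl(\nabla P_\kappa(h_\kappa(s))\bigr)s.$$
Put $f_\kappa=P_\kappa\circ h_\kappa$. Wherever $h_\kappa$ is differentiable we have $|h'_\kappa|\ge1$, and hence $|f'_\kappa|>|f_\kappa|/(2\kappa)$.

Boundedly many points divide $[1,2]$ into intervals on each of which $h_\kappa$ is $C^1$ and one component $u$ of $f_\kappa$ satisfies $|u'|\ge|f_\kappa'|/\sqrt n$. On such an interval $u$ has at most one zero. So there is $\theta>0$, independent of $\kappa$, with the following property. For some component $u$ and some interval $[s_1,s_2]$ of length $\theta$, the function $u$ is $C^1$ and nonzero on $[s_1,s_2]$, and $|u'|\ge|u|/(2\sqrt n\,\kappa)$ there. Therefore
$$\Bigl|\frac{u(s_1)}{u(s_2)}\Bigr|+\Bigl|\frac{u(s_2)}{u(s_1)}\Bigr|\ge\exp\frac{\theta}{2\sqrt n\,\kappa}.$$
The component and the interval can be chosen semialgebraically in $\kappa$. The left side is then bounded by a power of $1/\kappa$, a contradiction. ∎

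We say that $P$ is *$\delta$-mixed at $(y,r)$* if $P\ne0$ and at least two of the numbers $t_i=r^i|\nabla^iP(y)|$, $0\le i\le n$, are not less than $\delta\max_it_i$. Comparing two such numbers shows that, for fixed $P$ and $y$,
$$P\text{ is $\delta$-mixed at }(y,K^j)\text{ for at most }C(n,\delta)\text{ integers }j.\tag{4}$$

**Lemma 2.2.** *For every $\eta>0$ there is $\delta>0$ with the following property. Let $B$ be a ball of radius $r$, and let $0\ne P\in\mathcal P$ satisfy $\min_B|P|\le\frac12\max_B|P|$. Then there is an open slab $\Sigma$ of width $\eta r$ such that every $P'\in\mathcal P$ with $\|P'-P\|_B\le\delta\|P\|_B$ is $\delta$-mixed at $(y,r)$ for all $y\in B\setminus\Sigma$.*

*Proof.* Normalize $B=\bar B(0,1)$ and $\|P\|_B=1$. The admissible $P$ form a compact set containing no constants. If $P$ has degree $j\ge1$, then $\nabla^{j-1}P$ is a nonconstant affine mapping, so its zeros lie in a hyperplane. Let $\Sigma$ be the slab of width $\eta$ around this hyperplane.

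On $B\setminus\Sigma$ both $|\nabla^{j-1}P|$ and $|\nabla^jP|$ are bounded away from zero. Hence there is $\delta_P>0$ such that every $P'$ with $\|P'-P\|_B\le2\delta_P$ is $\delta_P$-mixed at $(y,1)$ for all $y\in B\setminus\Sigma$. Cover the compact set by finitely many balls with centres $P$ and radii $\delta_P$, and let $\delta$ be the least radius. ∎

Fix $\eta$ so that a slab of width $\eta r_{\hat Q}$ covers at most $1/12$ of $B_Q$, and fix the corresponding $\delta$.

## 3. On approximation by Taylor polynomials

In this section $F\in C_c^\infty(\mathbb R^n,\mathbb R^n)$ and $\xi\in\mathbb R^n$ are fixed, and $T_y\in\mathcal P$ is the Taylor polynomial of degree $n$ of $F-\xi$ at $y$. Since
$$\partial_{y_i}T_y(x)=\frac1{n!}\nabla^n\partial_iF(y)[(x-y)^n],$$
we have
$$\|\nabla_yT_y\|_Q\le C\,r_Q^{\,n-1}|\nabla^{n+1}F(y)|\qquad(y\in B_Q).\tag{5}$$

**Theorem 3.1.** *There are constants $M\ge1$ and $C_*$, depending only on $n$, and numbers $\alpha_Q\ge0$ such that*
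$$\sum_Q\alpha_Q\le C\|\nabla^{n+1}F\|_{L^1}\tag{6}$$
*and the following holds. Let $\tau>0$ and $a_Q=\alpha_Q+\tau$. Say that $P\in\mathcal P$* fits *$Q$ if the set*
$$E(P,Q)=\{y\in B_Q:\|T_y-P\|_Q\le Ma_Q\}$$
*has measure at least $|B_Q|/3$.*

*(i) Suppose that $P$ fits $Q$, and that*
$$\min_{B_{\hat Q}}|P|\le\tfrac12\max_{B_{\hat Q}}|P|,\qquad\|P\|_{\hat Q}\ge C_*(a_Q+a_{\hat Q}).\tag{7}$$
*Then some $P'$ fits $\hat Q$ and satisfies $\|P'-P\|_{\hat Q}\le C(a_Q+a_{\hat Q})$.*

*(ii) If $Q,Q'$ are neighbours, $P$ fits $Q$ and $P'$ fits $Q'$, then*
$$\|P-P'\|_Q\le C\bigl(\ell(Q)^{n-1}|\nabla^nP-\nabla^nP'|+a_Q+a_{Q'}\bigr).$$

A single polynomial on each cube would not suffice, because $\nabla^nF$ may change abruptly across a hypersurface that carries zeros of $F-\xi$. Part (i) allows us to stay on one side of such a hypersurface, and part (ii) compares the two sides.

For a scalar function $g$ put
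$$\omega_g(y,y')=\int_0^1\operatorname{dist}\bigl(g(y+t(y'-y)),\,[g(y),g(y')]\bigr)\,dt,$$
where the bracket denotes the segment between the two values.

**Lemma 3.2.** *If $g\in C_c^\infty(\mathbb R^n)$, then*
$$\iint\frac{\omega_g(y,y')}{|y-y'|^{n+1}}\,dy\,dy'\le C\|\nabla g\|_{L^1}.$$

*Proof.* Write $y=y_0+ae$ and $y'=y_0+be$, with $|e|=1$, $y_0\perp e$ and $a<b$. Then $dy\,dy'=(b-a)^{n-1}\,da\,db\,dy_0\,de$. So it suffices to prove, for functions of one variable, that
$$\iiint_{a<s<b}\frac{\operatorname{dist}(g(s),[g(a),g(b)])}{(b-a)^3}\,da\,ds\,db\le\frac12\int|g'|.$$
The numerator is the measure of the set of $t$ for which $g(s)-t$ has sign opposite to both $g(a)-t$ and $g(b)-t$. For such $t$, the point $s$ lies in a bounded component $I$ of $\{g\ne t\}$, and $a<\inf I$, $b>\sup I$. For fixed $t$, each such component contributes at most
$$|I|\int_{-\infty}^{\inf I}\int_{\sup I}^\infty\frac{db\,da}{(b-a)^3}=\frac12 .$$
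There are at most $\#g^{-1}(t)$ of these components. Integrate in $t$ and use Banach's formula. ∎

*Proof of Theorem 3.1.* Let $\omega$ be the sum of $\omega_g$ over the components $g$ of $\nabla^nF$. Let $D_Q$ be the set of $y\in B_Q$ such that $T_y$ is $\delta$-mixed at $(y,r_Q)$. Define
$$\alpha_Q=\int_{D_Q}|\nabla^{n+1}F|+\ell(Q)^{-n-1}\iint_{2B_Q\times2B_Q}\omega(y,y')\,dy\,dy'.$$
By (4), applied to $T_y$, each $y$ belongs to at most $C$ of the sets $D_Q$. Also, the sum of $\ell(Q)^{-n-1}$ over the cubes with $y,y'\in2B_Q$ is at most $C|y-y'|^{-n-1}$. So (6) follows from Lemma 3.2.

(i) Write $\|\cdot\|=\|\cdot\|_{\hat Q}$ and $\rho=\delta\|P\|$. Let $\Sigma$ be the slab given by Lemma 2.2 for $P$ and $B_{\hat Q}$. By the choice of $\eta$, one of the two half-spaces complementary to $\Sigma$ contains a subset $S$ of $E(P,Q)$ with $|S|\ge|B_Q|/8$. Let $\Omega$ be the intersection of this half-space with $B_{\hat Q}$. Then $\Omega$ is convex, $|\Omega|\ge\frac25|B_{\hat Q}|$, and
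$$y\in\Omega,\quad\|T_y-P\|\le\rho\quad\Longrightarrow\quad y\in D_{\hat Q}.$$

Let $\chi\colon[0,\infty)\to[0,1]$ be 2-Lipschitz, equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$. On $\Omega$ define
$$h(y)=\min(\|T_y-P\|,\rho),\qquad f(y)=\chi\bigl(\|T_y-P\|/\rho\bigr)\,(T_y-P).$$
The gradients of $h$ and $f$ vanish almost everywhere outside $D_{\hat Q}$. On $D_{\hat Q}$ they are bounded by a constant times the right side of (5) for $\hat Q$. Lemma 1.1 gives
$$\frac1{|\Omega|}\int_\Omega\|f-f_\Omega\|\le C_0a_{\hat Q},$$
where $C_0$ does not depend on $M$. We now fix $M=\max(1,20C_0)$.

Since $h\le Ca_Q$ on $S$, Lemma 1.1 also gives
$$\frac1{|\Omega|}\int_\Omega h\le C_1(a_Q+a_{\hat Q}).$$
Put $C_*=40C_1/\delta$. By (7) and Chebyshev's inequality, each of the sets $\{h>\rho/2\}$ and $\{\|f-f_\Omega\|>Ma_{\hat Q}\}$ has measure at most $|\Omega|/20$.

On the rest of $\Omega$, whose measure exceeds $|B_{\hat Q}|/3$, we have $f(y)=T_y-P$. Hence $P'=P+f_\Omega$ fits $\hat Q$. Finally, $\|f\|\le h$ gives $\|P'-P\|\le C_1(a_Q+a_{\hat Q})$.

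(ii) Put $\ell=\ell(Q)$ and $G=\nabla^nF$. Since $B_{Q'}\subset2B_Q$, there are $y\in E(P,Q)$ and $y'\in E(P',Q')$ with $\ell^{n-1}\omega(y,y')\le Ca_Q$. By the definition of $\omega$,
$$\int_0^1|G(y+t(y'-y))-G(y)|\,dt\le C\bigl(|G(y')-G(y)|+\omega(y,y')\bigr).$$
The mapping $u=F-\xi-T_y$ vanishes at $y$ together with its derivatives of order less than $n$, and $\nabla^nu=G-G(y)$. Its Taylor polynomial at $y'$ is $T_{y'}-T_y$. Taylor's formula with integral remainder, applied to the derivatives of $u$ along $[y,y']$, therefore yields
$$\|T_{y'}-T_y\|_Q\le C\ell^{n-1}\bigl(|G(y')-G(y)|+\omega(y,y')\bigr).$$
It remains to note that $\|T_y-P\|_Q+\ell^{n-1}|G(y)-\nabla^nP|\le Ca_Q$, and likewise for $y'$, $P'$ and $Q'$. ∎

## 4. Rolle inequality in $W^{n+1,1}(\mathbb R^n)$

Recall that $W^{n+1,1}(\mathbb R^n)$ embeds continuously in the space of $C^1$ functions with bounded gradient.

**Theorem 4.1.** *If $F\in W^{n+1,1}(\mathbb R^n,\mathbb R^n)$, then (1) holds for every $\xi\in\mathbb R^n$.*

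Only nondegenerate solutions contribute to (1). Any finite set of them persists under a $C^1$-small perturbation, with nearly the same weights. So we may assume that $F\in C_c^\infty$, and it suffices to bound the sum over a finite set $Z$ of nondegenerate solutions. Put $\lambda_x=\sigma(\nabla F(x))$ for $x\in Z$, and let $Q_j(x)$ be the cube of generation $j$ containing $x$.

Choose $j_1$ so that $|\operatorname{supp}F|<|B_Q|/3$ for cubes of generation $j_1$. Let $j_0<j_1$ be such that distinct points of $Z$ satisfy $|x-x'|_\infty>K^{j_0}$, and put
$$\mathcal Q=\{Q_j(x):x\in Z,\ j_0\le j\le j_1\}.$$
Apply Theorem 3.1 with $\tau=CK^{nj_0}\|\nabla^{n+1}F\|_{L^\infty}$. By (5), this constant $C$ can be chosen so that $T_x$ fits $Q_{j_0}(x)$ for all $x\in Z$. Decreasing $j_0$, we may assume that $\tau\,\#\mathcal Q\le\|\nabla^{n+1}F\|_{L^1}$.

For $Q\in\mathcal Q$ define
$$e_Q=a_Q+a_{\hat Q},\qquad w_Q=\sum_{Q'}\frac{\ell(Q')}{\ell(Q)}\,e_{Q'},$$
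where $Q'$ runs over the members of $\mathcal Q$ contained in a neighbour of $Q$. By (6),
$$\sum_{Q\in\mathcal Q}w_Q\le C\|\nabla^{n+1}F\|_{L^1}.\tag{8}$$
We abbreviate
$$w_j(x)=w_{Q_j(x)},\qquad s_j(x)=\sum_{j_0\le l<j}w_l(x),\qquad\|P\|_{x,j}=\|P\|_{Q_j(x)}.$$

For each $Q\in\mathcal Q$ choose a maximal family $\mathcal L_Q$ of polynomials that fit $Q$ and have mutual distances greater than $2Ma_Q$ in $\|\cdot\|_Q$. For $Q=Q_{j_0}(x)$ we require $T_x\in\mathcal L_Q$. The sets $E(P,Q)$, $P\in\mathcal L_Q$, are disjoint, so $\#\mathcal L_Q\le3$.

A *node* is a pair $(Q,P)$ with $P\in\mathcal L_Q$. If $Q$ has generation less than $j_1$ and (7) holds, then Theorem 3.1(i) and the maximality of $\mathcal L_{\hat Q}$ give $P'\in\mathcal L_{\hat Q}$ with $\|P'-P\|_{\hat Q}\le Ce_Q$. Fix one such $P'$, and call $(\hat Q,P')$ the *successor* of $(Q,P)$. The other nodes have no successor.

Starting from $(Q_{j_0}(x),T_x)$ and passing to successors, we obtain the *path* of $x$:
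$$(Q_j(x),P^x_j),\qquad j_0\le j\le j(x).$$
Two paths that meet coincide from then on.

**Lemma 4.2.** *For $x\in Z$ and $j\le j(x)$,*
$$|P^x_j(x)|\le C\sum_{l<j}K^lw_l(x)\le CK^js_j(x),\qquad|\nabla P^x_j(x)-\nabla F(x)|\le Cs_j(x).\tag{9}$$
*Moreover $\lambda_x\le Cs_{j(x)+1}(x)$.*

*Proof.* We have $T_x(x)=0$, $\nabla T_x(x)=\nabla F(x)$ and $\|P^x_{l+1}-P^x_l\|_{x,l}\le Ce_{Q_l(x)}$. Summation gives (9), and also
$$|P^x_j(x)|\le C\sum_{l<j}K^le_{Q_l(x)}\le CK^jw_j(x).$$
Let $(Q,P)$ be the last node of the path. If either condition in (7) fails, then $\|P\|_Q\le Cw_Q$; for the first condition this uses the estimate just displayed. If $Q$ has generation $j_1$, then $E(P,Q)$ contains a point outside $\operatorname{supp}F$, so $\|P+\xi\|_Q\le Ma_Q$. In all cases $|\nabla P(x)|\le Cw_Q$. The last assertion now follows from (9). ∎

For distinct $x,z\in Z$, define $i(x,z)$ by $x-z\in S_{i(x,z)}$. Then $i(x,z)>j_0$, and $Q_l(x)$ and $Q_l(z)$ are neighbours for all $l\ge i(x,z)$.

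**Lemma 4.3.** *If $i=i(x,z)\le j\le\min(j(x),j(z))$, then*
$$\|P^x_i-P^z_i\|_{x,i}\le C\bigl(s_j(x)+\|P^x_j-P^z_j\|_{x,j}\bigr).$$

*Proof.* Assume $i<j$, since otherwise there is nothing to prove. For $i\le l<j$, both $e_{Q_l(x)}$ and $e_{Q_l(z)}$ are at most $w_l(x)$. Hence
$$|\nabla^n(P^x_i-P^z_i)|\le C\sum_{i\le l<j}K^{-l(n-1)}w_l(x)+CK^{-j(n-1)}\|P^x_j-P^z_j\|_{x,j}.$$
Multiply by $K^{i(n-1)}$ and apply Theorem 3.1(ii). ∎

Consider a node of generation $j$ that lies on some path. Among the points of $Z$ whose paths pass through it, the one with the largest $s_j$ is its *leader*. Ties are broken by a fixed ordering of $Z$. The leader of a node also leads all earlier nodes on its own path. So each $z\in Z$ leads exactly the nodes of its path with generations $j_0,\dots,m(z)$, for some $m(z)$. Put $W(z)=s_{m(z)+1}(z)$. By (8),
$$\sum_{z\in Z}W(z)\le3\sum_{Q\in\mathcal Q}w_Q\le C\|\nabla^{n+1}F\|_{L^1}.\tag{10}$$

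Let $\varepsilon=\varepsilon(n)>0$ be a small constant, fixed in the next proof. Until then the constants $C$ do not depend on it.

For $x\in Z$, take the first node on the path of $x$ whose leader $z$ satisfies $W(z)\ge\varepsilon\lambda_x$, and *assign* $x$ to $z$. Such a node exists for small $\varepsilon$. Indeed, the leader of the last node has $W\ge s_{j(x)+1}(x)\ge\lambda_x/C$ by Lemma 4.2. Let $Z(z)$ be the set of points $x\ne z$ assigned to $z$.

**Lemma 4.4.** *For every $z\in Z$ we have $\sum_{x\in Z(z)}\lambda_x\le CW(z)$.*

*Proof.* Write $W=W(z)$, $m=m(z)$ and $P_i=P^z_i$.

*Step 1: approximation at the scale of $|x-z|$.* Let $x\in Z(z)$, and let $j$ be the generation of the node at which $x$ was assigned. Then $j_0<j\le m$. The leader $z'$ of the preceding node on the path of $x$ satisfies
$$s_j(x)\le s_j(z')\le W(z')<\varepsilon\lambda_x.$$
Since $x$ and $z$ lie in one cube of generation $j$, we have $i=i(x,z)\le j$. Also $P^x_j=P_j$. So Lemma 4.3 gives
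$$s_i(x)\le\varepsilon\lambda_x,\qquad\|P^x_i-P_i\|_{x,i}\le C\varepsilon\lambda_x.\tag{11}$$
Together with (9), this yields
$$|P_i(x)|\le C\varepsilon\lambda_xK^i,\qquad\sigma(\nabla P_i(x))\ge(1-C\varepsilon)\lambda_x.\tag{12}$$

*Step 2: one shell.* Let $Z_i=\{x\in Z(z):i(x,z)=i\}$, and let $\Lambda_i$ be the largest $\lambda_x$ with $x\in Z_i$ (zero if $Z_i$ is empty). We claim that
$$\sum_{x\in Z_i}\lambda_x\le C\Lambda_i.\tag{13}$$
Fix $\lambda>0$ and a cube $Q$ of generation $i$, and let $X=\{x\in Z_i\cap Q:\lambda\le\lambda_x<2\lambda\}$.

Take distinct $x,x'\in X$ and put $l=i(x,x')$, so that $l\le i$. By (11), $\|P^x_i-P^{x'}_i\|_{x,i}\le C\varepsilon\lambda$. Lemma 4.3 then gives $\|P^x_l-P^{x'}_l\|_{x,l}\le C\varepsilon\lambda$. Using (9) for both points, we obtain
$$|P^x_l(x)|+|P^x_l(x')|\le C\varepsilon\lambda K^l\le C\varepsilon\lambda|x-x'|.$$
The segment $[x,x']$ lies in $B_{Q_l(x)}$. On this ball, by (11),
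$$|\nabla(P_i-P^x_l)|\le|\nabla(P_i-P^x_i)|+Cs_i(x)\le C\varepsilon\lambda.$$
Therefore $|P_i(x)-P_i(x')|\le C\varepsilon\lambda|x-x'|$.

If $\varepsilon$ is small, then (12) and Theorem 2.1(i), applied with $\lambda/2$, give $\#X\le N$. At most $3^n$ cubes $Q$ meet $Z_i$. Summing over these cubes and over dyadic $\lambda\le\Lambda_i$ proves (13).

*Step 3: all shells.* Put $A_i=\nabla P_i(z)$, and let $H(h)$ be the sum of the terms of degree at least $2$ in $P_m(z+h)$. Then
$$\sum_{i<m}|A_{i+1}-A_i|\le CW.\tag{14}$$
The polynomial $P_i(z+h)-A_ih-H(h)$ equals $P_i(z)$ plus the terms of degree at least $2$ in $\sum_{i\le l<m}(P_l-P_{l+1})(z+h)$. Hence, by (9), for $h\in S_i$,
$$\frac{|P_i(z+h)-A_ih-H(h)|}{|h|}+|\nabla P_i(z+h)-A_i-\nabla H(h)|\le C\tilde w_i,\tag{15}$$
where
$$\tilde w_i=\sum_{j_0\le l\le m}K^{-|l-i|}w_l(z),\qquad\sum_i\tilde w_i\le CW.$$

For an $n\times n$ matrix $A$ define
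$$\varphi_i(A)=\min\Bigl\{\frac W\varepsilon,\ \sup_{h\in S_i}\Bigl(\sigma\bigl(A+\nabla H(h)\bigr)-\frac{|Ah+H(h)|}{\kappa|h|}\Bigr)_+\Bigr\}.$$
We have $\Lambda_i\le W/\varepsilon$ by the definition of $Z(z)$. So (12) and (15) show that, for small $\varepsilon$,
$$\Lambda_i\le2\varphi_i(A_i)+C\tilde w_i.\tag{16}$$
We now fix $\varepsilon$.

Each $\varphi_i$ is $(1+1/\kappa)$-Lipschitz. By Theorem 2.1(ii), for each $A$ at most $N$ of the numbers $\varphi_i(A)$ are nonzero. Consequently the partial sums $\Phi_i=\sum_{j_0\le l\le i}\varphi_l$ are bounded by $NW/\varepsilon$ and are $2N(1+1/\kappa)$-Lipschitz. Summation by parts and (14) give
$$\sum_{i=j_0}^m\varphi_i(A_i)=\Phi_m(A_m)+\sum_{i=j_0}^{m-1}\bigl(\Phi_i(A_i)-\Phi_i(A_{i+1})\bigr)\le CW.$$
Together with (13) and (16), this proves the lemma. ∎

*Proof of Theorem 4.1.* A point $z$ assigned to itself has $\lambda_z\le W(z)/\varepsilon$. Every other point belongs to some $Z(z)$. Now apply Lemma 4.4 and (10). ∎

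The inequality extends to level sets of positive dimension. Write $J_dF=\sigma_1(\nabla F)\cdots\sigma_d(\nabla F)$.

**Theorem 4.5.** *Let $1\le d\le n$ and $F\in C^1\cap W^{d+1,1}(\mathbb R^n,\mathbb R^d)$. Then (2) holds for every $\xi\in\mathbb R^d$. Consequently, for every Borel set $E\subset\mathbb R^d$,*
$$\int_{F^{-1}(E)}\sigma_d(\nabla F)\,J_dF\,dx\le C\,|E|\,\|\nabla^{d+1}F\|_{L^1}.$$

*Proof.* The set $S=\{F=\xi,\ \sigma_d(\nabla F)>0\}$ is a $C^1$ manifold. For a set $I$ of $d$ coordinates, let $\partial_IF$ be the corresponding square submatrix of $\nabla F$. The projection of $S$ onto the other coordinates has Jacobian $|\det\partial_IF|/J_dF$. Apply the area formula, and then Theorem 4.1 on almost every $d$-plane parallel to the coordinates in $I$. This gives
$$\int_S\sigma_d(\partial_IF)\,\frac{|\det\partial_IF|}{J_dF}\,d\mathcal H^{n-d}\le C\|\nabla^{d+1}F\|_{L^1}.$$
By Lemma 1.2, at each point of $S$ there is $I$ for which the integrand is at least $\sigma_d(\nabla F)/C$. Summing over $I$ proves (2). The last assertion follows from the coarea formula. ∎

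**Corollary 4.6.** *Let $f$ be a linear combination of Laplace eigenfunctions with eigenvalues at most $\Lambda$ on a closed Riemannian $n$-manifold. Then, with $C$ depending on the manifold,*
$$\sum_{df(x)=0}\sigma(\operatorname{Hess}f(x))\le C(1+\Lambda)^{(n+2)/2}\|f\|_{L^2}.$$

*Proof.* Take finitely many charts and cutoff functions such that each point has a neighbourhood on which some cutoff equals one. Apply Theorem 4.1 to the products of the cutoffs with $df$. Then use the elliptic estimate $\|f\|_{W^{n+2,2}}\le C(1+\Lambda)^{(n+2)/2}\|f\|_{L^2}$. ∎

The unweighted number of isolated critical points can be infinite, even for a single eigenfunction [BLS].

## 5. Application to the level sets of Sobolev mappings

For $w\colon\mathbb R^n\to\mathbb R^q$, let $\kappa_1\ge\kappa_2\ge\dots$ be the singular values of $\nabla(w/|w|)$ on $\{w\ne0\}$. Kato's identity
$$\Delta|w|=\frac w{|w|}\cdot\Delta w+|w|\,\Bigl|\nabla\frac w{|w|}\Bigr|^2$$
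gives the case $d=1$ of the following theorem.

**Theorem 5.1.** *If $w\in C_c^\infty(\mathbb R^n,\mathbb R^q)$ and $1\le d\le n$, then*
$$\int_{\{w\ne0\}}|w|\,\kappa_1\cdots\kappa_{d-1}\,\kappa_d^2\,dx\le C\|\nabla^{d+1}w\|_{L^1}.$$

*Proof.* We may assume $d<q$, since otherwise $\kappa_d=0$. Fix an index $a$ and a set $I$ of $d$ other indices. On $\{w_a\ne0\}$ put $g_I=w_I/w_a$. For $t\in[-1,1]^d$, the mapping $F_t=w_I-tw_a$ vanishes on $\{g_I=t\}$, and there $\nabla F_t=w_a\nabla g_I$. The coarea formula and (2) give
$$\int_{\{|g_I|_\infty\le1\}}|w_a|\,\sigma_d(\nabla g_I)\,J_dg_I\,dx\le\int_{[-1,1]^d}\int_{F_t^{-1}(0)}\sigma_d(\nabla F_t)\,d\mathcal H^{n-d}\,dt\le C\|\nabla^{d+1}w\|_{L^1}.$$

At a point where $w\ne0$ and $\kappa_d>0$, choose $a$ with $|w_a|$ maximal. Near this point $w/|w|$ is, up to sign, a fixed smooth function of $g=(w_j/w_a)_{j\ne a}$, and at the point $|g|_\infty\le1$. Thus $\kappa_i\le C\sigma_i(\nabla g)$. By Lemma 1.2 there is $I$ with $\kappa_i\le C\sigma_i(\nabla g_I)$ for all $i\le d$. Summing over $a$ and $I$ finishes the proof. ∎

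Now let $1\le m<n$, $d=n-m$ and $k=d+1$. For $v\colon\mathbb R^n\to\mathbb R^m$ put $w=dv_1\wedge\dots\wedge dv_m$. On a regular level set, $w/|w|$ is the Gauss map. Let $k_1\ge\dots\ge k_d$ be the singular values of its differential along the level set. For $m=1$ these are the absolute values of the principal curvatures.

**Theorem 5.2.** *If $v\in C_c^\infty(\mathbb R^n,\mathbb R^m)$, then*
$$\int_{\mathbb R^m}\int_{v^{-1}(\xi)}k_1\cdots k_d\,d\mathcal H^d\,d\xi\le C\|\nabla^dw\|_{L^1}\le C\|\nabla^kv\|^m_{L^{n/k}}.$$
*For $d\ge2$ the same bound holds with the larger integrand $k_1\cdots k_{d-2}\,k_{d-1}^2$.*

*Proof.* We have $|w|=J_mv$ and $k_i\le\kappa_i$. By the coarea formula, the first inequality follows from Theorem 5.1 with $d-1$ in place of $d$ when $d\ge2$. When $d=1$ it follows from $|w|\kappa_1\le|\nabla w|$.

By the Leibniz rule, $|\nabla^dw|$ is bounded by a sum of products $|\nabla^{j_1}v|\cdots|\nabla^{j_m}v|$ with $1\le j_i\le k$ and $j_1+\dots+j_m=n$. Apply Hölder's inequality and the Sobolev inequalities $\|\nabla^jv\|_{L^{n/j}}\le C\|\nabla^kv\|_{L^{n/k}}$. ∎

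Let $b(S)$ be the sum of the Betti numbers of $S$ over $\mathbb Z/2$. The integral in (3) is understood as an upper integral.

**Theorem 5.3.** *Let $1\le m<n$, $k=n-m+1$ and $p=n/k$. Then (3) holds for every $v\in W^k_{p,1}(\mathbb R^n,\mathbb R^m)$.*

*Proof.* First let $v\in C^\infty_c$, and let $\xi\ne0$ be a regular value, so that $S=v^{-1}(\xi)$ is compact. The Chern–Lashof inequality [CL] states that
$$b(S)\le C\int_S\int_{\nu}|\det A_\nu|,$$
where $A_\nu$ is the shape operator and $\nu$ runs over the unit normals. For a tangent vector $h$ and an orthonormal normal frame $\nu_1,\dots,\nu_m$, we have $|\partial_h(w/|w|)|^2=\sum_i|A_{\nu_i}h|^2$. Hence $|\det A_\nu|\le k_1\cdots k_d$, and (3) follows from Theorem 5.2.

In general, take $v_j\in C_c^\infty$ converging to $v$ uniformly and in $W^{k,p}$. Let $\xi\ne0$ be as in Theorem 1.4 and regular for all $v_j$. By Fatou's lemma it suffices to show that
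$$b(v^{-1}(\xi))\le b(v_j^{-1}(\xi))\qquad\text{for large }j.$$
This is a semicontinuity statement of the type found in [LS2]; we give the argument.

Let $\pi\colon U\to S=v^{-1}(\xi)$ be a closed $C^1$ tubular neighbourhood whose fibres are discs transversal to $S$. On each disc, $v-\xi$ vanishes only at the centre, where its differential is invertible. So it has degree $\pm1$. For large $j$, the mapping $v_j-\xi$ does not vanish on $\partial U$ and has the same degree on each disc.

Thus $S'=U\cap v_j^{-1}(\xi)$ is a union of components of $v_j^{-1}(\xi)$, and every regular value of $\pi|_{S'}$ has an odd number of preimages. So $\pi|_{S'}$ has degree one modulo $2$ over each component of $S$. By Poincaré duality it is surjective in homology, and $b(S)\le b(S')$. ∎

## 6. On the case of $BV$ mappings

The space $BV_k$ consists of the $f\in W^{k-1,1}$ whose derivatives of order $k$ form a finite measure $D^kf$. We write $\|D^kf\|$ for its total variation. For $n\ge2$, functions in $BV_n(\mathbb R^n)$ are continuous. For $n\ge3$, their level sets have the properties listed in Theorem 1.4 [BKK, Section 6].

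**Theorem 6.1.** *(i) If $n\ge2$ and $F\in BV_{n+1}(\mathbb R^n,\mathbb R^n)$, then for every $\xi$*
$$\sum_{F(x)=\xi}\sigma(\nabla F(x))\le C\|D^{n+1}F\|.$$

*(ii) If $n\ge3$ and $v\in BV_n(\mathbb R^n)$, then*
$$\int_{\mathbb R}b(v^{-1}(\xi))\,d\xi\le C\|D^nv\|.$$

*Proof.* (i) The mollifications $F_j$ converge to $F$ locally in $C^1$ and satisfy $\|\nabla^{n+1}F_j\|_{L^1}\le\|D^{n+1}F\|$. Apply Theorem 4.1 and the persistence of nondegenerate solutions.

(ii) Mollification followed by truncation gives $v_j\in C_c^\infty$ converging to $v$ locally uniformly, with $\limsup_j\|\nabla^nv_j\|_{L^1}\le\|D^nv\|$. The proof of Theorem 5.3 now applies. ∎

**Remark 6.2.** The order of the derivative in (1) is forced by scaling, and the weight cannot be enlarged. Take $\Phi\in C_c^\infty(B(0,1),\mathbb R^n)$ with $\Phi(x)=x$ near $0$, and disjoint balls $B(x_j,r_j)\subset B(0,1)$ centred on the hyperplane $\{x_1=0\}$. If $\lambda_j>0$ and $\sum\lambda_j<\infty$, then
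$$F(x)=\sum_j\lambda_jr_j\,\Phi\Bigl(\frac{x-x_j}{r_j}\Bigr)$$
belongs to $W^{n+1,1}$, and $F(x_j)=0$, $\nabla F(x_j)=\lambda_j\,\mathrm{Id}$. So every positive summable sequence occurs among the terms of (1).

Now replace the first component of $F$ by a function in $C_c^\infty$ that equals the first coordinate on $B(0,1)$. Then $\nabla F(x_j)=\operatorname{diag}(1,\lambda_j,\dots,\lambda_j)$. Hence for $n\ge2$ the weight in (1) cannot be replaced by $|\det\nabla F|^{1/n}$.

The number of derivatives in (3) is also optimal. For noninteger $s<k$, place disjoint bumps of radii $r_j$ and heights $r_j^s$ in a ball of $\mathbb R^k$, with $\sum r_j^k<\infty$ and $\sum r_j^s=\infty$. Their sum $f$ is of class $C^s$, but the number of components of $f^{-1}(t)$ is not integrable in $t$. The same holds for a suitable truncation of $v=(x_1,\dots,x_{m-1},f(x_m,\dots,x_n))$.
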